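# Approximating BV functions by functions with jump sets of finite measure: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lahti proved that, in a complete doubling metric measure space supporting a (1,1)-Poincaré inequality, every BV function can be approximated in the BV and $L^\infty$ norms by functions whose jump sets have finite codimension one Hausdorff measure. His proof uses fine potential theory for $p=1$. We give a short proof by smoothing in an open set and truncating around a step function. We also give an elementary proof of his quantitative version of the theorem, improving its uniform bound from $10\delta$ to the optimal $\delta$.

## 1. Introduction

Throughout, $(X,d,\mu)$ is a complete metric space with a doubling measure, with doubling constant $C_d$, that supports a $(1,1)$-Poincaré inequality. The set $\Omega\subset X$ is an arbitrary open set. We write $\mathcal H$ for the codimension one Hausdorff measure, $S_u$ for the jump set of $u$, and $[u]=u^\vee-u^\wedge$ for the size of the jump. Definitions are recalled in Section 2.

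The main theorem of Lahti's paper [L] is the following.

**Theorem 1** ([L, Theorem 1.1]). *For every $u\in BV(\Omega)$ there are $u_i\in BV(\Omega)$ with $\mathcal H(S_{u_i})<\infty$ and*
$$\|u_i-u\|_{BV(\Omega)}+\|u_i-u\|_{L^\infty(\Omega)}\to0 .$$

Lahti deduces it from a quantitative statement, [L, Theorem 5.3]. That statement is the next theorem with $10\delta$ in place of $\delta$ in the $L^\infty$ bound.

**Theorem 2.** *Let $u\in BV(\Omega)$, let $\varepsilon,\delta>0$, and put $A=\{0<[u]<\delta\}$. There is $w\in BV(\Omega)$ such that:*

- (a) $\|w-u\|_{L^1(\Omega)}<\varepsilon$ *and* $\|w-u\|_{L^\infty(\Omega)}\le\delta$;
- (b) $\|D(w-u)\|(\Omega)<2\|Du\|(A)+\varepsilon$;
- (c) $\mathcal H\big(S_w\,\triangle\,\{[u]\ge\delta\}\big)=0$;
- (d) *the set $N=\{|w-u|^\vee\ne0\}$ satisfies $\|Du\|(N)<\|Du\|(A)+\varepsilon$ and $\mu(N)<\varepsilon$.*

### Previous work

In Euclidean spaces, De Philippis, Fusco and Pratelli [DFP] approximated SBV functions in the BV norm by piecewise smooth functions. For Theorem 1, the only earlier proof I know is the one in [L]. The later paper [LLW] quotes the result from there.

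That proof develops discrete convolutions in $1$-quasiopen sets [L, Theorem 4.6]. It relies on the following results from earlier papers:

- quasi-semicontinuity of BV functions, based on [LS];
- the relations between quasiopen and finely open sets, and between quasicontinuity and fine continuity;
- the existence of strict quasicoverings;
- lower semicontinuity and weak\* convergence of variation measures in quasiopen sets;
- a uniform approximation theorem in quasiopen sets [L2, Proposition 5.2].

Lahti remarks [L, Section 5] that approximation in the BV norm alone can be obtained by smoothing $u$ in an open set containing its small jumps. The difficulty is the uniform bound. The open set may unavoidably contain large jumps, and smoothing these creates a large uniform error [L, Example 5.1]. This is why he passes to quasiopen sets.

### What is new

We show that the uniform error can be removed afterwards. Round $u$ to a step function $s\in BV(\Omega)$ with $|u-s|\le\delta$, and truncate the approximations between $s-\delta$ and $s+\delta$. New jumps can appear only on $S_s$, which has finite measure. The coarea formula and lower semicontinuity show that convergence in the BV norm survives the truncation. This proves Theorem 1 in Section 3.

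Section 4 is needed only for Theorem 2. It removes the small jumps by successive corrections near compact sets. Each correction is a convex combination, so the uniform errors do not accumulate.

Neither proof uses quasiopen sets, the fine topology, quasicontinuity, or any result proved in [L]. The convolution technique of [L, Theorem 4.6] is bypassed, and we do not reprove it.

Several ingredients are classical. The partition of unity argument is that of Meyers–Serrin [MS] and Anzellotti–Giaquinta [AG]. Rounding by means of the coarea formula is standard. The cutoff in Lemma 4 is the usual one for bounding capacity by Hausdorff measure. Summing successive corrections is familiar from the proof of the open mapping theorem.

## 2. Definitions and standard facts

### Variation

For open $V\subset X$ and $f\in L^1_{\rm loc}(V)$, set
$$\|Df\|(V)=\inf\Big\{\liminf_{i\to\infty}\int_V g_{f_i}\,d\mu:\ f_i\in{\rm Lip}_{\rm loc}(V),\ f_i\to f\text{ in }L^1_{\rm loc}(V)\Big\},$$
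where $g_{f_i}$ is the minimal $1$-weak upper gradient. Allowing $f_i\in N^{1,1}_{\rm loc}(V)$, as in [L], gives the same quantity, by the density of locally Lipschitz functions [BB, Theorem 5.47].

By its definition, the variation is a seminorm, is lower semicontinuous under $L^1_{\rm loc}$ convergence, and does not increase under truncation. Hence $BV(V)$, with the norm $\|f\|_{L^1(V)}+\|Df\|(V)$, is complete. For $f\in BV(V)$, the variation extends to a finite Radon measure $\|Df\|$ on $V$ [M, Theorem 3.4]. We write $P(E,V)=\|D\chi_E\|(V)$.

A *cutoff in $V$* is a Lipschitz function $\eta:X\to[0,1]$ with compact support in $V$. Products with $\eta$ are extended by zero. If $V\subset\Omega$, the Leibniz rule $g_{\eta f_i}\le g_{f_i}+|f_i|g_\eta$ gives
$$\|\eta f\|_{BV(\Omega)}\le\|Df\|(V)+\int_V|f|(\eta+g_\eta)\,d\mu. \tag{1}$$

### Jumps

The measure $\mathcal H$ is defined by
$$\mathcal H(E)=\lim_{R\to0}\ \inf\Big\{\sum_l\frac{\mu(B(x_l,r_l))}{r_l}:\ E\subset\bigcup_lB(x_l,r_l),\ r_l\le R\Big\}.$$
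The lower and upper approximate limits of $f$ are the Borel functions
$$f^\wedge(x)=\sup\{t:\{f<t\}\text{ has density }0\text{ at }x\},\qquad f^\vee(x)=\inf\{t:\{f>t\}\text{ has density }0\text{ at }x\}.$$
The jump set is $S_f=\{f^\wedge<f^\vee\}$. We put $[f]=f^\vee-f^\wedge$ where both limits are finite, and $[f]=\infty$ elsewhere. For BV functions both limits are finite $\mathcal H$-a.e. [KKST, Lemma 3.2], so $S_f$ and $\{[f]>0\}$ agree up to an $\mathcal H$-null set.

Directly from the definitions, $[f](x)$ is subadditive and absolutely homogeneous in $f$, and it vanishes if $f$ is continuous at $x$. It does not increase when $f$ is truncated or multiplied by a cutoff.

### Two basic theorems

**Coarea formula** [M, Proposition 4.2]. For $f\in L^1_{\rm loc}(\Omega)$,
$$\|Df\|(\Omega)=\int_{\mathbb R}P(\{f>t\},\Omega)\,dt. \tag{2}$$

**Jump estimates** [AMP, Theorem 5.3], based on [A]. There is a constant $C_0$, depending only on the space, such that for $f\in BV(\Omega)$,
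$$\int_\Omega[f]\,d\mathcal H\le C_0\|Df\|(\Omega), \tag{3}$$
$$\|Df\|(K)\le C_0\int_K[f]\,d\mathcal H\qquad\text{for Borel }K\subset\Omega\text{ with }\mathcal H(K)<\infty. \tag{4}$$
In particular, (3) gives $\mathcal H(\{[f]\ge r\})<\infty$ for every $r>0$. Estimate (4) is used only in Section 4.

## 3. Proof of Theorem 1

**Lemma 3.** *Let $V\subset\Omega$ be open, let $f\in BV(V)$, let $\eta$ be a cutoff in $V$, and let $\varepsilon>0$. There is $v\in{\rm Lip}_{\rm loc}(V)$ with*
$$\|\eta(f-v)\|_{BV(\Omega)}<2\|Df\|(V)+\varepsilon.$$
*If $f$ takes values in $[a,b]$, then $v$ can be chosen with values in $[a,b]$.*

*Proof.* Take $v_i\in{\rm Lip}_{\rm loc}(V)$ with $v_i\to f$ in $L^1_{\rm loc}(V)$ and $\int_Vg_{v_i}\,d\mu<\|Df\|(V)+\varepsilon/2$. In the second case, truncate them to $[a,b]$. Apply (1) to $f-v_i$. The first term on the right is less than $2\|Df\|(V)+\varepsilon/2$. The second tends to $0$, because $\eta+g_\eta$ is bounded and compactly supported in $V$. ∎

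### Step 1: approximation in the BV norm

Let $\varepsilon>0$. The sets $\{0<[u]<r\}$ decrease to the empty set as $r\downarrow0$. So there are $r>0$ and an open set $W$ with
$$\{0<[u]<r\}\subset W\subset\Omega,\qquad\|Du\|(W)<\varepsilon.$$
By (3), $\mathcal H(S_u\setminus W)<\infty$.

Exhaust $W$ by open sets $W_1\Subset W_2\Subset\cdots$, and put $W_0=W_{-1}=\emptyset$. For $j\geq1$, choose a cutoff $\psi_j$ in $W_{j+1}$ that equals $1$ on $W_j$, and put $\psi_0=0$. Then $\eta_j=\psi_j-\psi_{j-1}$ is a cutoff in $V_j=W_{j+1}\setminus\overline{W_{j-2}}$. The $\eta_j$ form a locally finite partition of unity on $W$, and each point lies in at most three of the sets $V_j$.

Lemma 3 gives $z_j\in{\rm Lip}_{\rm loc}(V_j)$ with
$$\sum_{j\geq1}\|\eta_j(u-z_j)\|_{BV(\Omega)}\le\sum_{j\geq1}\big(2\|Du\|(V_j)+2^{-j}\varepsilon\big)<7\varepsilon .$$
Thus $h=\sum_j\eta_j(u-z_j)$ converges in $BV(\Omega)$, and $v=u-h$ satisfies $\|v-u\|_{BV(\Omega)}<7\varepsilon$.

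In $W$, the function $v=\sum_j\eta_jz_j$ is continuous. Each partial sum $h_n$ of $h$ vanishes near $\Omega\setminus W$, so by (3),
$$\int_{\Omega\setminus W}[h]\,d\mathcal H=\int_{\Omega\setminus W}[h-h_n]\,d\mathcal H\le C_0\|D(h-h_n)\|(\Omega)\to0.$$
Hence $[h]=0$ $\mathcal H$-a.e. in $\Omega\setminus W$, and $\mathcal H(S_v)\le\mathcal H(S_u\setminus W)<\infty$.

Letting $\varepsilon\to0$, we obtain $v_i\to u$ in $BV(\Omega)$ with $\mathcal H(S_{v_i})<\infty$.

### Step 2: rounding

Fix $\delta>0$. For $0<t<1$, put $s_t=\delta\lceil u/\delta-t\rceil$. Then $|u-s_t|\le\delta$. Also, $s_t$ vanishes outside the set $\{|u|\ge\delta\min(t,1-t)\}$, which has finite measure. So $s_t\in L^1(\Omega)$.

For $k\in\mathbb Z$ and $k\delta\le r<(k+1)\delta$, we have $\{s_t>r\}=\{u>(k+t)\delta\}$. By (2),
$$\int_0^1\|Ds_t\|(\Omega)\,dt=\int_0^1\delta\sum_{k\in\mathbb Z}P(\{u>(k+t)\delta\},\Omega)\,dt=\|Du\|(\Omega)<\infty.$$
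Fix $t$ such that $s=s_t\in BV(\Omega)$. Since $s$ takes values in $\delta\mathbb Z$, all its jumps have size at least $\delta$. So $\mathcal H(S_s)<\infty$ by (3).

### Step 3: truncation

Let $Tf=\max\{-\delta,\min\{\delta,f\}\}$, and define
$$w_i=s+T(v_i-s)\in BV(\Omega).$$
Then $|w_i-u|\le2\delta$. Also $[w_i]\le2[s]+[v_i]$, so $\mathcal H(S_{w_i})<\infty$. It remains to show that $w_i\to u$ in $BV(\Omega)$.

Put $f_i=v_i-s$ and $f=u-s$. Then $f_i\to f$ in $BV(\Omega)$, so $\|Df_i\|(\Omega)\to\|Df\|(\Omega)$. Since $Tf=f$, we also have $Tf_i\to f$ in $L^1(\Omega)$. In particular,
$$v_i-w_i=f_i-Tf_i\to0\quad\text{in }L^1(\Omega).$$

In the coarea formula for $f_i$, the levels $|r|<\delta$ give the variation of $Tf_i$, and the levels $|r|>\delta$ give the variation of $f_i-Tf_i$. Therefore
$$\|D(v_i-w_i)\|(\Omega)=\|Df_i\|(\Omega)-\|D(Tf_i)\|(\Omega).$$
By lower semicontinuity, $\liminf_i\|D(Tf_i)\|(\Omega)\ge\|Df\|(\Omega)$. So the left side tends to $0$, and $w_i\to u$ in $BV(\Omega)$.

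For large $i$ we thus have $\|w_i-u\|_{BV(\Omega)}+\|w_i-u\|_{L^\infty(\Omega)}<3\delta$. Since $\delta$ was arbitrary, Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

We need one observation and one lemma. If $\tilde f$ is the truncation of $f$ to $[a,b]$, then
$$a\le f^\wedge(x)\le f^\vee(x)\le b\quad\Longrightarrow\quad[f-\tilde f](x)=0. \tag{5}$$
Indeed, for every $t>0$ the set $\{|f-\tilde f|>t\}=\{f<a-t\}\cup\{f>b+t\}$ has density zero at $x$.

**Lemma 4.** *Let $V\subset\Omega$ be open, and let $K\subset V$ be compact with $0<\mathcal H(K)<\infty$. Let $k\in BV(V)$ satisfy $|k|\le M$, where $M>0$. There is a cutoff $\eta$ in $V$, equal to $1$ near $K$, such that*
$$\|\eta k\|_{BV(\Omega)}\le C_1M\,\mathcal H(K),\qquad C_1=3C_0+4C_d.$$

*Proof.* By (4), $\|Dk\|(K)\le2C_0M\mathcal H(K)$. Shrinking $V$, we may assume that $\|Dk\|(V)\le3C_0M\mathcal H(K)$.

Cover $K$ by finitely many open balls $B_l$ of radii $r_l\le1$, with $3B_l\subset V$ and $\sum_l\mu(B_l)/r_l\le2\mathcal H(K)$. The function $\eta=\max_l\,(1-\operatorname{dist}(\cdot,B_l)/r_l)_+$ satisfies
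$$\int_V(\eta+g_\eta)\,d\mu\le\sum_l\frac{2\mu(2B_l)}{r_l}\le4C_d\mathcal H(K).$$
Now apply (1). ∎

### Step 0: localization and the error functional

By Lebesgue's differentiation theorem, $\mu(A)=0$. Choose an open set $W$ with
$$A\subset W\subset\Omega,\qquad\|Du\|(W)<\|Du\|(A)+\varepsilon,\qquad(1+\delta)\mu(W)<\varepsilon. \tag{6}$$

We claim there is an open set $U$, with $A\subset U\subset W$, that has density zero at every point of $X\setminus W$. If $W=X$, take $U=W$. Otherwise, the function $\omega(y)=1/\mu\big(B(y,\operatorname{dist}(y,X\setminus W))\big)$ is Borel and locally bounded on $W$. Since $\mu(A)=0$, outer regularity gives an open $U$ with $A\subset U\subset W$ and $\int_U\omega\,d\mu<\infty$. For $x\notin W$ and $y\in U\cap B(x,r)$, the ball defining $\omega(y)$ lies in $B(x,2r)$. Hence
$$\frac{\mu(U\cap B(x,r))}{\mu(B(x,r))}\le C_d\int_{U\cap B(x,r)}\omega\,d\mu\to0\qquad\text{as }r\to0,$$
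which proves the claim.

We seek $w=u-h$, where $h$ cancels the jumps of $u$ on $A$ and has no other jumps. For $h\in BV(\Omega)$, we measure the failure of this by
$$e_h=\begin{cases}[u-h]&\text{on }A,\\ [h]&\text{on }\Omega\setminus A,\end{cases}\qquad\qquad E(h)=\int_\Omega e_h\,d\mathcal H.$$
By (3), $E(h)<\infty$. By subadditivity,
$$e_{h'}\le e_h+[h'-h]. \tag{7}$$
Call $h\in BV(\Omega)$ *admissible* if $|h|\le\delta$ and $h$ vanishes outside a compact subset of $U$. In that case $\{e_h>0\}\subset U$.

**Selection of compact sets.** Suppose we are given an admissible $h$, a number $\gamma>0$, and countably many Borel sets, called *pieces*, that cover $\{e_h>0\}$. The finite measure $e_h\,d\mathcal H$ is inner regular. So there are finitely many disjoint compact sets $K_j\subset\{e_h>0\}$, each contained in one piece and of positive $\mathcal H$-measure, whose union $K$ satisfies
$$\int_{\Omega\setminus K}e_h\,d\mathcal H<\gamma.$$
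Choose disjoint open neighbourhoods $V_j\Subset U$ of the $K_j$, so small that their union $V$ satisfies
$$\|Du\|(V\setminus K)<\gamma,\qquad\int_{V\setminus K}([u]+[h])\,d\mathcal H<\gamma .$$
By (7), for any $h'\in BV(\Omega)$,
$$e_{h'}=0\text{ on }K\quad\text{and}\quad[h'-h]\le([u]+[h])\chi_V\quad\Longrightarrow\quad E(h')<2\gamma. \tag{8}$$

### Step 1: the first approximation

*For every $\gamma>0$ there is an admissible $h_1$ with $E(h_1)<2\gamma$ and $\|Dh_1\|(\Omega)\le2\|Du\|(A)+3\gamma$.*

Make the selection for $h=0$, with the pieces
$$\{x\in A:\ a\le u^\wedge(x)\le u^\vee(x)\le a+\delta\},\qquad a\in\mathbb Q.$$
These cover $\{e_0>0\}=A$, because $[u]<\delta$ on $A$. Let $a_j$ be the parameter of a piece containing $K_j$, and let $f_j$ be the truncation of $u$ to $[a_j,a_j+\delta]$. Let $\eta_j$ be a cutoff in $V_j$ that equals $1$ near $K_j$.

Lemma 3 gives locally Lipschitz functions $v_j:V_j\to[a_j,a_j+\delta]$ such that $h_1=\sum_j\eta_j(f_j-v_j)$ satisfies
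$$\|h_1\|_{BV(\Omega)}\le2\|Du\|(V)+\gamma\le2\|Du\|(A)+3\gamma.$$
The $V_j$ are disjoint, so $h_1$ is admissible and $[h_1]\le[u]\chi_V$. Near $K_j$ we have $u-h_1=(u-f_j)+v_j$, so $e_{h_1}=0$ on $K_j$ by (5). Now (8) gives $E(h_1)<2\gamma$.

### Step 2: correction with the same uniform bound

*For every admissible $h$ and every $\gamma>0$ there is an admissible $h'$ with $E(h')<2\gamma$ and $\|h'-h\|_{BV(\Omega)}\le2C_1E(h)$.*

For $\sigma\in\{0,1\}$, an integer $n\ge1$, and $c\in\mathbb Q$, put
$$F=h+n(\sigma u-h)-c .$$
The corresponding piece is the set of $x\in\Omega$ such that
$$\chi_A(x)=\sigma,\qquad n\,e_h(x)>\delta,\qquad-\delta\le F^\wedge(x)\le F^\vee(x)\le\delta. \tag{9}$$

These pieces cover $\{e_h>0\}$. Indeed, given $x$ in that set, take $\sigma=\chi_A(x)$ and the least $n$ with $n\,e_h(x)>\delta$. The function $F+c=\sigma u+(n-1)(\sigma u-h)$ has jump at $x$ at most
$$[\sigma u](x)+(n-1)e_h(x)<2\delta.$$
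So the last condition in (9) holds for a suitable rational $c$.

Make the selection with these pieces, and let $\sigma_j,n_j,c_j,F_j$ be the data of a piece containing $K_j$. With $T$ again the truncation to $[-\delta,\delta]$, put
$$k_j=\frac{TF_j-h}{n_j}\in BV(V_j).$$
Then $|k_j|\le2\delta/n_j$. By (9), $(\delta/n_j)\mathcal H(K_j)\le\int_{K_j}e_h\,d\mathcal H<\infty$. So Lemma 4 gives cutoffs $\eta_j$ in $V_j$, equal to $1$ near $K_j$, with
$$\|\eta_jk_j\|_{BV(\Omega)}\le2C_1\int_{K_j}e_h\,d\mathcal H.$$

Set $h'=h+\sum_j\eta_jk_j$. Then $\|h'-h\|_{BV(\Omega)}\le2C_1E(h)$. On $V_j$,
$$h'=\Big(1-\frac{\eta_j}{n_j}\Big)h+\frac{\eta_j}{n_j}\,TF_j$$
is a convex combination of numbers in $[-\delta,\delta]$. Hence $h'$ is admissible.

It remains to check the two hypotheses of (8). Near $K_j$,
$$h'-\sigma_ju=\frac{TF_j-F_j-c_j}{n_j},$$
so $e_{h'}=0$ on $K_j$ by (5) and (9). Also $[F_j]\le n_j[u]+(n_j-1)[h]$, which gives $[k_j]\le[u]+[h]$ on $V_j$. Therefore $[h'-h]\le([u]+[h])\chi_V$, and (8) gives $E(h')<2\gamma$.

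### Step 3: passing to the limit

Fix $\gamma>0$ with $(3+8C_1)\gamma<\varepsilon$, and take $h_1$ from Step 1. Apply Step 2 repeatedly, with $\gamma/2,\gamma/4,\dots$ in place of $\gamma$. This gives admissible functions $h_i$ with
$$E(h_i)<2^{2-i}\gamma,\qquad\sum_{i\ge1}\|h_{i+1}-h_i\|_{BV(\Omega)}\le8C_1\gamma .$$
They converge in $BV(\Omega)$ to a function $h$ such that $|h|\le\delta$, $h=0$ outside $U$, and
$$\|Dh\|(\Omega)\le2\|Du\|(A)+(3+8C_1)\gamma<2\|Du\|(A)+\varepsilon.$$
By (7) and (3), $E(h)\le E(h_i)+C_0\|D(h-h_i)\|(\Omega)\to0$. So $E(h)=0$.

Put $w=u-h$. We have just proved (b), and (a) follows from $|h|\le\delta\chi_W$ and (6). Since $E(h)=0$, we have $[w]=0$ $\mathcal H$-a.e. on $A$ and $[w]=[u]$ $\mathcal H$-a.e. on $\Omega\setminus A$. This gives (c). Finally, $U$ has density zero at every point outside $W$, so $N\subset W$. Thus (d) follows from (6). ∎

**Remark (the bound $\delta$ is optimal).** Let $X=\mathbb R$, and let $\mu$ have density $1$ on $(-\infty,0)$ and density $2$ on $(0,\infty)$. Take $\Omega=(-1,1)$, $\varepsilon<1$, and $u=\beta\chi_{(0,1)}$ with $0<\beta<\delta$. Then $A=\{0\}$, $\mathcal H(A)>0$ and $\|Du\|(A)=\beta$.

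Suppose $w$ satisfies (b), (c) and (d), and put $h=u-w$. By (c), $h(0+)-h(0-)=\beta$. By (d), $h$ vanishes on a set of positive measure on each side of $0$. Hence (b) gives
$$2\beta+\varepsilon>\|Dh\|(\Omega)\ge|h(0-)|+\beta+2|h(0+)|\ge3\beta-|h(0-)|.$$
So $\|h\|_{L^\infty(\Omega)}>\beta-\varepsilon$. Letting $\beta\uparrow\delta$ and $\varepsilon\downarrow0$ shows that the bound $\delta$ in (a) cannot be replaced by $c\delta$ for any $c<1$.

## References

[A] L. Ambrosio, *Fine properties of sets of finite perimeter in doubling metric measure spaces*, Set-Valued Anal. 10 (2002), 111–128.

[AMP] L. Ambrosio, M. Miranda Jr. and D. Pallara, *Special functions of bounded variation in doubling metric measure spaces*, in: Calculus of Variations: Topics from the Mathematical Heritage of E. De Giorgi, Quad. Mat. 14 (2004), 1–45.

[AG] G. Anzellotti and M. Giaquinta, *Funzioni BV e tracce*, Rend. Sem. Mat. Univ. Padova 60 (1978), 1–21.

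[BB] A. Björn and J. Björn, *Nonlinear Potential Theory on Metric Spaces*, EMS Tracts in Mathematics 17, 2011.

[DFP] G. De Philippis, N. Fusco and A. Pratelli, *On the approximation of SBV functions*, Rend. Lincei Mat. Appl. 28 (2017), 369–413.

[KKST] J. Kinnunen, R. Korte, N. Shanmugalingam and H. Tuominen, *Pointwise properties of functions of bounded variation in metric spaces*, Rev. Mat. Complut. 27 (2014), 41–67.

[L] P. Lahti, *Discrete convolutions of BV functions in quasiopen sets in metric spaces*, Calc. Var. Partial Differential Equations 59 (2020), article 27; arXiv:1812.11087. Numbering follows the arXiv version.

[L2] P. Lahti, *Approximation of BV by SBV functions in metric spaces*, arXiv:1806.04647.

[LLW] P. Lahti, X. Li and Z. Wang, *Traces of Newton–Sobolev, Hajłasz–Sobolev, and BV functions on metric spaces*, arXiv:1911.00533.

[LS] P. Lahti and N. Shanmugalingam, *Fine properties and a notion of quasicontinuity for BV functions on metric spaces*, J. Math. Pures Appl. 107 (2017), 150–182.

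[M] M. Miranda Jr., *Functions of bounded variation on "good" metric spaces*, J. Math. Pures Appl. 82 (2003), 975–1004.

[MS] N. G. Meyers and J. Serrin, *H = W*, Proc. Nat. Acad. Sci. U.S.A. 51 (1964), 1055–1056.
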